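\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Optimal Space for Cache-Oblivious Range Reporting\\ and Top-$k$ Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Tight space bounds are presented for static cache-oblivious data
  structures that answer range queries on $N$ points in the optimal
  $O(\log_B N+K/B)$ IOs, where $K$ is the output size and the block
  size $B$ is unknown to the structure. For any constant
  $\varepsilon>0$, space $O(N\log^\varepsilon N)$ suffices for 3-sided
  range reporting, top-$k$ queries and three-dimensional dominance
  reporting. For the two reporting problems this improves the
  $O(N\sqrt{\log N}\log\log N)$ bound of Afshani and Zeh (2011) and
  matches their lower bound. Linear space suffices if
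  $O(\log^\varepsilon N)$ IOs are added to the query bound. For general
  orthogonal range reporting in the plane the space is reduced from
  $N\log^{3/2+o(1)}N$ to the optimal $O(N\log N)$. Finally, circular
  range reporting, planar $k$-nearest neighbor queries and
  three-dimensional halfspace range reporting are shown to require
  $\Omega(N\log N)$ space, which matches the known upper bounds.
\end{abstract}

\vspace{1ex}
\noindent\textbf{1998 ACM Subject Classification}~~E.1 Data Structures

\section{Introduction}

This paper studies how much space is needed to store a static set $S$
of $N$ points so that range queries use an optimal number of IOs for
all block sizes at once. The queries are the following, where
$S\subset\mathbb{R}^3$ for dominance queries and
$S\subset\mathbb{R}^2$ otherwise.
\begin{description}
\itemsep0pt
\item[$\mathrm{Report}(x_1,x_2,y)$] A 3-sided query. Returns the
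  points of $S$ in $[x_1,x_2]\times[y,\infty)$.
\item[$\mathrm{Top}(x_1,x_2,k)$] Returns, in any order, the $k$
  highest points of $S$ with $x$-value in $[x_1,x_2]$, or all of them
  if there are fewer than $k$.
\item[$\mathrm{Dominance}(q_1,q_2,q_3)$] Returns the points of $S$ in
  $[q_1,\infty)\times[q_2,\infty)\times[q_3,\infty)$. We call
  $(q_1,q_2,q_3)$ the \emph{apex} of this range.
\item[$\mathrm{Report}(x_1,x_2,y_1,y_2)$] A 4-sided query. Returns the
  points of $S$ in $[x_1,x_2]\times[y_1,y_2]$.
\item[$\mathrm{Disk}(c,\rho)$] A circular query. Returns the points of
  $S$ within distance $\rho$ of $c$. Lifting the points to a
  paraboloid makes this a special case of 3D halfspace range
  reporting.
\end{description}
We write $K$ for the output size and $B$ for the block size, and call
$O(\log_B N+K/B)$ IOs the \emph{optimal query bound}.

\subsection{Previous work}

When $B$ is known, the planar orthogonal problems are well
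understood. Arge et al.~\cite{asv99} adapted the priority search tree
of McCreight~\cite{m85} to external memory, and obtained the optimal
bound for 3-sided queries in linear space. For 4-sided queries they
showed that the optimal space is
$\Theta(N\log(N/B)/\log\log_B N)$. Top-$k$ queries can also be answered
optimally in linear space~\cite{abz11,st12,t14}. Brodal~\cite{b16} gave
one linear space structure for 3-sided and top-$k$ queries, with
amortized optimal queries and with updates a factor $B^{1-\varepsilon}$
faster than those of a B-tree. In these structures the node degrees and
the grouping of points are chosen according to~$B$, so each is tuned to
a single level of a memory hierarchy.

\paragraph*{Cache-oblivious upper bounds}

Agarwal et al.~\cite{aadh03} gave the first structures with optimal
queries that do not know $B$. They use space $O(N\log N)$ for 3-sided
and $O(N\log^2N)$ for 4-sided queries, and need $\log B$ to be a power
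of two. Arge et al.~\cite{abfl05} removed this assumption and saved a
factor $\log\log N$ for 4-sided queries. Arge and Zeh~\cite{az06}
showed that linear space suffices for 2-sided queries, i.e.\ for
quadrants. Afshani et al.~\cite{ahz10} obtained space $O(N\log N)$ for
3D dominance, 3D halfspace, circular and $k$-nearest neighbor queries.
The best bound we know of for 3-sided and dominance queries is
$O(N\sqrt{\log N}\log\log N)$, due to Afshani and Zeh~\cite{az11}. It
implies space $N\log^{3/2+o(1)}N$ for 4-sided queries.
Table~\ref{tab:results} lists these results.

\paragraph*{Lower bounds}

Afshani et al.~\cite{ahz11} proved that optimal cache-oblivious 3-sided
queries need superlinear space. Afshani and Zeh~\cite{az11} raised the
bound to $\Omega(N\log^\delta N)$, where $\delta>0$ depends on the
constant in the query bound. Their bound carries over to 3D dominance
and 3D halfspace queries.

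For 4-sided queries there are point sets where
$\Omega(N\log(N/B)/\log A)$ copies of points are needed if every output
is to be covered by $A\lceil K/B\rceil$ blocks, for
$A\ge2$~\cite{asv99,hkmps02}. A cache-oblivious structure with optimal
queries has $A=O(1)$ for $B=\Theta(\sqrt N)$, and hence uses
$\Omega(N\log N)$ space.

\begin{table}[t]
  \begin{center}
    \small
    \begin{tabular}{cccc}
      Query & Reference & Upper bound & Lower bound \\
      \hline
      3-sided & \cite{aadh03,abfl05,az06} & $O(N\log N)$ & \\
      & \cite{ahz11} & & $\Omega(N(\log\log N)^\delta)$ \\
      & \cite{az11} & $O(N\sqrt{\log N}\log\log N)$ & $\Omega(N\log^\delta N)$ \\
      3-sided and top-$k$ & \textbf{New} & $O(N\log^\varepsilon N)$ & \\
      \hline
      3D dominance & \cite{ahz10} & $O(N\log N)$ & \\
      & \cite{az11} & $O(N\sqrt{\log N}\log\log N)$ & $\Omega(N\log^\delta N)$ \\
      & \textbf{New} & $O(N\log^\varepsilon N)$ & \\
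      \hline
      4-sided & \cite{asv99,hkmps02} & & $\Omega(N\log N)$ \\
      & \cite{aadh03} & $O(N\log^2 N)$ & \\
      & \cite{abfl05} & $O(N\log^2 N/\log\log N)$ & \\
      & \cite{az11} & $N\log^{3/2+o(1)} N$ & \\
      & \textbf{New} & $O(N\log N)$ & \\
      \hline
      3D halfspace & \cite{az11} & & $\Omega(N\log^\delta N)$ \\
      3D halfspace and circular & \cite{ahz10} & $O(N\log N)$ & \\
      & \textbf{New} & & $\Omega(N\log N)$ \\
      \hline
    \end{tabular}
  \end{center}
  \caption{Space for cache-oblivious structures with the optimal query
    bound. The constant $\varepsilon>0$ is arbitrary, whereas
    $\delta>0$ depends on the constant in the query bound.}
  \label{tab:results}
\end{table}

\subsection{Model of computation}

We work in the cache-oblivious model of Frigo et al.~\cite{flpr99}.
Memory is an array of \emph{slots}, each holding a point, a coordinate
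or an $O(\log N)$-bit integer. Space is counted in slots. Algorithms
are analyzed in the external memory model~\cite{av88}, where the array
is divided into blocks of $B$ slots and an IO transfers one block, but
they do not know~$B$. Internal memory only needs to hold a sufficiently
large constant number of blocks. Our data structures access coordinates
only by comparisons, and we break ties so that the values in each
coordinate are distinct.

All lower bounds in this paper, old and new, assume that points are
indivisible. A query starts with an empty internal memory, and for each
point it reports it must read a block holding a copy of that point.
Finding these blocks is free.

Logarithms are binary, $\log_B N$ stands for $\max\{1,\log_B N\}$, and
$L=\lceil\log N\rceil$. We assume that $N$ exceeds a suitable constant.

\subsection{Our results}

This paper closes all four gaps in Table~\ref{tab:results}. All query
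bounds are worst-case.

\begin{theorem}
\label{thm:three}
  For any $\varepsilon$ with $1/\log\log N\le\varepsilon\le1$, there
  are cache-oblivious data structures for 3-sided range reporting and
  top-$k$ queries with
  \begin{enumerate}
  \itemsep0pt
  \item[(a)] space $O(\frac1\varepsilon N\log^\varepsilon N)$ and
    queries in $O(\log_B N+\frac1\varepsilon+K/B)$ IOs, or
  \item[(b)] space $O(\frac1\varepsilon N)$ and queries in
    $O(\log_B N+\frac1\varepsilon\log^\varepsilon N+K/B)$ IOs.
  \end{enumerate}
  The same holds for 3D dominance reporting with $1/\varepsilon^3$ in
  place of $1/\varepsilon$.
\end{theorem}

\begin{theorem}
\label{thm:four}
  There is a cache-oblivious data structure that uses $O(N\log N)$
  space and answers 4-sided range reporting queries in
  $O(\log_B N+K/B)$ IOs.
\end{theorem}

\begin{theorem}
\label{thm:lower}
  Let $f$ be any nondecreasing function of two variables. A
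  cache-oblivious data structure with indivisible points that answers
  circular range reporting queries in at most $f(\log_B N,K/B)$ IOs
  uses $\Omega(N\log N)$ space in the worst case. The same holds for
  planar $k$-nearest neighbor queries and for 3D halfspace range
  reporting.
\end{theorem}

By~\cite{az11}, optimal 3-sided or dominance queries are impossible in
space $N\log^{o(1)}N$. Theorem~\ref{thm:three}(a) shows that every
positive exponent is attainable. For constant $\varepsilon$, the linear
space structure in~(b) has the optimal query bound for all
$B\le2^{\log^{1-\varepsilon}N}$. Theorem~\ref{thm:four} cannot be
obtained by the usual reduction to 3-sided queries, which multiplies
the space by $\log N$. Theorems~\ref{thm:three} and~\ref{thm:lower}
separate dominance from halfspace queries, although the two problems
have shallow cuttings of the same size.

Each theorem rests on a different idea. For Theorem~\ref{thm:three} we
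place the points in a tree and, after rounding the queries, need only
$\log^{O(1)}N$ distinct coordinate values on any root-to-leaf path. A
single ordering of the points can be subdivided repeatedly on the way
down the tree, but its pieces can never be joined again. We show that
$O(\log^\varepsilon N)$ orderings can share the subdivisions so that
every query consists of $O(1)$ pieces. For Theorem~\ref{thm:four} the
secondary trees of a range tree inherit their point lists from the
parent, and only rotations create new lists. The rotations are paid for
by the decrease in path length. The queries for which a list is too
wasteful to scan get separate structures, whose sizes are bounded by a
second potential function. For Theorem~\ref{thm:lower} we place points
on a few lines of different densities, and force the structure to
interleave two of the lines at $\Omega(\log N)$ scales.

Our structures are static, and we do not optimize their construction.
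It is open whether buffered updates as in~\cite{b16} can be added, and
whether the additive term in Theorem~\ref{thm:three}(b) can be reduced
to $\log^{o(1)}N$ in linear space.

\paragraph*{Outline of paper}

Section~\ref{sec:thresholds} presents the threshold structure behind
Theorem~\ref{thm:three}. Section~\ref{sec:structure} turns a good
arrangement of the points into a data structure.
Sections~\ref{sec:three}, \ref{sec:top} and~\ref{sec:dominance} treat
3-sided, top-$k$ and dominance queries. Sections~\ref{sec:four}
and~\ref{sec:lower} prove Theorems~\ref{thm:four} and~\ref{thm:lower}.

\section{Threshold structure}
\label{sec:thresholds}

A \emph{cut set} is a finite set of reals. It divides $\mathbb{R}$ into
intervals that are closed to the left and open to the right (the two
outermost are unbounded). We call these intervals its \emph{parts}. In
this section we maintain a few cut sets while a sequence of reals,
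called \emph{thresholds}, arrives.

\begin{lemma}
\label{lem:thresholds}
  Let $d\ge2$ and $r\ge1$ be integers, and let $(s,a)$ be either
  $(2dr,r)$ or $(r,2dr)$. There is a deterministic procedure that
  receives fewer than $d^r$ thresholds one at a time and maintains $s$
  cut sets such that
  \begin{enumerate}
  \itemsep0pt
  \item[(i)] no element is ever removed from a cut set, and
  \item[(ii)] at any time, for every threshold $\theta$ received so
    far, $[\theta,\infty)$ is a disjoint union of at most $a$
    intervals, each of which is a part of one of the current cut sets.
  \end{enumerate}
\end{lemma}

\paragraph*{Data structure}

We keep sets $\Theta_1\supseteq\Theta_2\supseteq\cdots$, like the
levels of a B-tree, where $\Theta_1$ holds all thresholds. The
\emph{level} of a threshold $\theta$ is the largest $i$ with
$\theta\in\Theta_i$. The parts of $\Theta_{i+1}$ are the
\emph{$i$-buckets}. Each threshold has a color in $\{1,\ldots,2d\}$.
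The invariant is that each $i$-bucket contains fewer than $2d$
thresholds of level~$i$, and that these have distinct colors.

\paragraph*{Insertions}

A repeated threshold is ignored, and a new one is inserted into
$\Theta_1$. When $\theta$ is inserted into $\Theta_i$, it gets a color
not used by the other level~$i$ thresholds of its $i$-bucket. If the
bucket now has $2d$ thresholds of level $i$, we recursively insert the
$d$th smallest of them into $\Theta_{i+1}$. This splits the bucket into
two, with $d-1$ and $d$ thresholds of level $i$, and restores the
invariant.

\paragraph*{Analysis}

An $i$-bucket starts with at most $d$ thresholds of level $i$ and
receives at least $d$ more before it splits. Hence
$|\Theta_{i+1}|\le|\Theta_i|/d$, and all levels are at most $r$.

For $(s,a)=(2dr,r)$ we use the cut sets
\[
  \Gamma_{i,c}=\Theta_{i+1}\cup\{\theta : \theta\text{ has level $i$ and color $c$}\},
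  \qquad 1\le i\le r,\quad 1\le c\le 2d .
\]
A threshold leaves the second set of this union only by entering the
first, so (i) holds. Let $\theta$ have level $i$ and color $c$. No
other level $i$ threshold in its $i$-bucket has color $c$. The part of
$\Gamma_{i,c}$ that starts at $\theta$ therefore ends at $\infty$ or at
a threshold of higher level, from which we continue in the same way.
This gives (ii) with at most $r$ parts.

For $(s,a)=(r,2dr)$ we use $\Theta_1,\ldots,\Theta_r$, which only grow.
From a threshold of level $i$, fewer than $2d$ parts of $\Theta_i$ lead
to $\infty$ or to a threshold of higher level. This proves
Lemma~\ref{lem:thresholds}.

\paragraph*{Ordering the points}

A \emph{hierarchy} is an ordered rooted tree whose leaves hold disjoint
point sets. We write $S_v$ for the set of points below a node~$v$. A
\emph{segment} of an array is a possibly empty range of consecutive
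entries.

\begin{lemma}
\label{lem:order}
  Suppose each node $v$ of a hierarchy has a finite partition $\Pi_v$
  of space, and the partition of a child refines that of its parent.
  Then the points can be arranged in an array, each appearing once, so
  that for all $v$ and all $A\in\Pi_v$ the set $S_v\cap A$ is a
  segment. So is $(S_{w_1}\cup\cdots\cup S_{w_j})\cap A$, for any
  consecutive children $w_1,\ldots,w_j$ of~$v$.
\end{lemma}

\begin{proof}
  We define an ordering $\sigma(v,A)$ of $S_v\cap A$ for each
  $A\in\Pi_v$. At a leaf it is arbitrary. Otherwise we go through the
  children $w$ from left to right, and for each we append
  $\sigma(w,A')$ for all $A'\in\Pi_w$ with $A'\subseteq A$. The array
  is the concatenation of the orderings at the root. Every
  $\sigma(w,A')$ is a segment of an ordering at the parent of $w$, and
  hence of the array. The second claim follows from the order of the
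  concatenation.
\end{proof}

We combine the two lemmas as follows. Each node of a hierarchy is given
some thresholds. A node takes a copy of the state of the procedure at
its parent and inserts its own thresholds. We call this \emph{running
the threshold structure on the hierarchy}. By (i), each of the $s$ cut
sets defines partitions that refine from parent to child, as
Lemma~\ref{lem:order} requires. Property (ii) holds for a threshold of
$v$ at $v$ and at all descendants of $v$.

\section{The data structure}
\label{sec:structure}

The map $(x,y)\mapsto(x,-x,y)$ turns the 3-sided range
$[x_1,x_2]\times[y,\infty)$ into the dominance range with apex
$(x_1,-x_2,y)$. Conversely, every dominance range selects from the
mapped points the same subset as some 3-sided range. In this section we
therefore consider only dominance ranges.

\paragraph*{Building blocks}

We use the following known results for a set of $n$ elements. All
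structures are cache-oblivious.
\begin{description}
\itemsep0pt
\item[Searching] In linear space, predecessor queries take
  $O(\log_B n)$ IOs~\cite{p99}, and lowest common ancestor (LCA)
  queries in a tree take $O(1)$ IOs~\cite{bf00}.
\item[Reporting] The optimal query bound can be achieved in $O(n)$
  space for planar 2-sided queries~\cite{az06}, and in $O(n\log n)$
  space for 3D dominance queries~\cite{ahz10}.
\item[Counting] In linear space and $O(\log_B n)$ IOs we can find a
  number between $K$ and $2K$, where $K$ is the number of points in a
  given dominance range~\cite{ahz10}.
\item[Shallow cuttings] For every $\kappa\ge1$ there is a
  \emph{$\kappa$-shallow cutting}~\cite{a08}. This is a set of
  $O(\lceil n/\kappa\rceil)$ dominance ranges, called \emph{cells},
  each containing $O(\kappa)$ points, such that every dominance range
  with at most $\kappa$ points is contained in a cell.
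\end{description}
To \emph{locate} $(q_1,q_2)$ in a shallow cutting is to find, among the
cells with apex $c$ satisfying $c_1\le q_1$ and $c_2\le q_2$, one with
smallest $c_3$. This cell contains every range with apex of the form
$(q_1,q_2,q_3)$ that has at most $\kappa$ points. Locating is point
location in a planar subdivision of size linear in the number of cells:
if the projected cells are added by increasing $c_3$, their union is
bounded by a staircase and each cell adds at most two edges. It
therefore takes linear space and $O(\log_B n)$ IOs~\cite{bcr02}.

\paragraph*{Layouts}

An \emph{$(s,a)$-layout} of $S$ consists of a set $E\subseteq S$ of
$O(N/\log N)$ \emph{exceptional} points and an array of at most $sN$
copies of points from $S\setminus E$, with the following property. For
every range $Q$ containing $K\ge1$ points of $S$, there are at most $a$
segments of total length $O(K)$ that together contain each point of
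$(Q\cap S)\setminus E$ exactly once.

\begin{lemma}
\label{lem:structure}
  If $S$ has an $(s,a)$-layout with $s\ge1$ and $1\le a\le N$, then
  there is a cache-oblivious structure of size $O(sN)$ that answers
  dominance queries on $S$ in $O(\log_B N+a+K/B)$ IOs.
\end{lemma}

\begin{proof}
  We follow the scheme of~\cite{ahz10}, except that a cell does not
  store its points. We store the array of the layout, a counting
  structure for $S$, and a reporting structure for $E$ of size
  $O(|E|\log N)=O(N)$. For $\kappa=a,2a,4a,\ldots$, up to the first
  value that is at least $N$, we store a $\kappa$-shallow cutting of
  $S$ with its point location structure. Each cell is itself a range,
  and stores the endpoints of its at most $a$ segments. The cuttings
  use space $\sum_\kappa O(aN/\kappa)=O(N)$.

  A query uses the counting structure to choose a $\kappa\ge K$ with
  $\kappa=O(a+K)$, and locates a cell containing the query range. It
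  scans the segments of this cell and reports the points in the range,
  using $O(a+\kappa/B)=O(a+K/B)$ IOs. The exceptional points are
  reported by the structure for~$E$.
\end{proof}

\section{3-sided range reporting queries}
\label{sec:three}

\begin{lemma}
\label{lem:three}
  Let $d,r,s,a$ be as in Lemma~\ref{lem:thresholds}, with
  $d^r\ge L^4$. Every set of $N$ points in the plane has an
  $(s,12a)$-layout for 3-sided ranges.
\end{lemma}

With $d=\lceil L^\varepsilon\rceil$ and $r=\lceil4/\varepsilon\rceil$,
Lemmas~\ref{lem:structure} and~\ref{lem:three} give both parts of
Theorem~\ref{thm:three} for 3-sided queries.

\paragraph*{Structure}

Let $h$ be the smallest integer with $L^{h-2}\ge N$, and note that
$h+1<L$. For $0\le j\le h$ we divide the points from left to right into
groups of $L^j$ points, where the last group may be smaller. These
groups are the nodes of height $j$ in a hierarchy. A node of height $j$
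is \emph{full} if it has $L^j$ points. For each full node of height
$j\ge2$ we put its $L^{j-2}$ highest points into~$E$. Thus
$|E|\le hN/L^2\le N/L$.

Let $g_j=L^{\max\{j-3,0\}}$. The thresholds of a node $v$ of height $j$
are the $y$-values of every $g_j$th point of $S_v$, counted from the
top, and of the lowest point of $S_v$. A node has at most $L^3$
thresholds, so a root-to-leaf path has fewer than $L^4$. We run the
threshold structure on the hierarchy and view each cut set as a
partition of the plane into horizontal strips. Lemma~\ref{lem:order}
gives one array for each of the $s$ cut sets. We concatenate these
arrays and delete the points of $E$. Segments remain segments under
this deletion.

\paragraph*{Analysis}

Let $Q=[x_1,x_2]\times[y,\infty)$ contain $K\ge1$ points, and let $j$
be the smallest integer with $K\le L^{j-2}$. Then $2\le j\le h$ and
$g_j\le K$. Consider the nodes of height $j$ that have a point with
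$x$-value in $[x_1,x_2]$. All except the first and the last are full
and lie completely within this $x$-range. From such a node $Q$ takes
only some of the $K$ highest points, and these are exceptional. It
remains to cover $Q\cap S_v$ for at most two nodes $v$.

Fix such a node $v$. Let $R$ be the union of its descendants of height
$\max\{j-3,0\}$ that have a point with $x$-value in $[x_1,x_2]$. At
most $2g_j$ points of $R$ are outside this $x$-range. Let $\theta$ be
the largest threshold of $v$ such that every point of $S_v$ with
$y$-value at least $y$ has $y$-value at least $\theta$. At most $g_j$
points of $S_v$ have $y$-value in $[\theta,y)$. Hence
$R'=R\cap(\mathbb{R}\times[\theta,\infty))$ contains $Q\cap S_v$ and at
most $3g_j\le3K$ other points.

The set $R$ consists of consecutive nodes at most three levels below
$v$. It is therefore a disjoint union of at most six runs of
consecutive siblings, two per level, where the parent of each run is
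$v$ or a descendant of $v$. At this parent $[\theta,\infty)$ is a
disjoint union of at most $a$ parts. By Lemma~\ref{lem:order}, the
points of the run in one such part form a segment. So $R'\setminus E$
is partitioned into at most $6a$ segments. The two nodes together use
at most $12a$ segments of total length at most $7K$. This proves
Lemma~\ref{lem:three}.

\section{Top-$k$ queries}
\label{sec:top}

As in~\cite{st12,b16}, we report a slightly too large 3-sided range and
then select from its points. Two searches in the sorted list of
$x$-values give the number of points in $[x_1,x_2]$, and hence the
output size $K$. If $K>0$, we take the smallest stored $\kappa\ge K$
and locate $(x_1,-x_2)$ in the $\kappa$-shallow cutting. We collect all
points of the resulting cell, from its segments and from the structure
for $E$, and discard those with $x$-value outside $[x_1,x_2]$. From the
rest we select the $K$ highest with the algorithm of Blum et
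al.~\cite{bfprt73}.

\paragraph*{Analysis}

The answer is the content of a range $[x_1,x_2]\times[y,\infty)$ with
$K\le\kappa$ points. We do not know~$y$, but the located cell does not
depend on $y$ and contains this range. The cell has $O(\kappa)=O(a+K)$
points, and selection among them takes $O(1+\kappa/B)$ IOs without
knowledge of $B$. The total is $O(\log_B N+a+K/B)$ IOs, as for 3-sided
queries.

\section{Dominance queries}
\label{sec:dominance}

In three dimensions we obtain the hierarchy from a separator lemma. Its
ingredients are known: planar separators have been applied to shallow
cuttings before, e.g.\ in~\cite{hks16}, and the exponential map from
dominance to halfspace ranges appears in~\cite{clp11}.

\begin{lemma}
\label{lem:separator}
  Let $P$ be a set of $n\ge2$ points in $\mathbb{R}^3$ and let
  $1\le\kappa\le n$. Then $P$ can be partitioned into $P_1$, $P_2$ and
  $X$, with $|P_1|,|P_2|\le2n/3$ and $|X|=O(\sqrt{n\kappa})$, such that
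  no dominance range with at most $\kappa$ points of $P$ meets both
  $P_1$ and $P_2$.
\end{lemma}

\begin{proof}
  Take a $\kappa$-shallow cutting of $P$. Replace each coordinate of a
  point or apex by the number of points of $P$ that are at least as
  large in that coordinate. Now a point $p$ is in the cell with apex
  $c$ exactly when $p\le c$ coordinatewise. We keep only one cell for
  each maximal apex. The points of any range with at most $\kappa$
  points still lie in a common cell.

  For integer vectors, $p\le c$ is equivalent to
  $\sum_i4^{p_i-c_i}\le3$. In other words, it holds exactly when
  $c^*=(4^{-c_1},4^{-c_2},4^{-c_3})$ lies in the halfspace
  $H_p=\{z:\sum_i4^{p_i}z_i\le3\}$. By maximality, $H_c$ contains $c^*$
  and the image of no other apex. So the cells correspond to the
  vertices of a convex polytope of dimension at most three, whose graph
  $G$ is planar. The cells containing a point $p$ are the vertices in
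  $H_p$, and these induce a connected subgraph of $G$. Indeed, from any
  vertex there is a path to the face minimizing $\sum_i4^{p_i}z_i$
  along which this function decreases, and the graph of a face is
  connected.

  Assign each point that lies in some cell to one such cell, and let
  the weight of a cell be the number of points assigned to it. By the
  planar separator theorem~\cite{lt79}, the cells can be partitioned
  into $V_0$, $V_1$ and $V_2$, where $|V_0|=O(\sqrt{n/\kappa})$, both
  $V_1$ and $V_2$ have weight at most $2n/3$, and no edge joins $V_1$
  to $V_2$. Let $X$ be the $O(\sqrt{n\kappa})$ points contained in
  cells of $V_0$. By connectivity, any other point that lies in a cell
  has all its cells in the same $V_i$, and we put it in $P_i$. Points
  in no cell are added one at a time to the smaller of $P_1$ and $P_2$.
  The sizes stay at most $\max\{2n/3,\lceil n/2\rceil\}=2n/3$, and no
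  cell meets both $P_1$ and $P_2$.
\end{proof}

\paragraph*{Structure}

We build a binary tree of sets $P_v$, starting with $S$ at the root. If
$|P_v|>L^4$, we apply Lemma~\ref{lem:separator} with
$\kappa=\lfloor|P_v|/L^4\rfloor$, add $X$ to $E$, and give $P_1$ and
$P_2$ to the children. The depth is at most $2L$ and
$|X|=O(|P_v|/L^2)$, so $|E|=O(N/L)$. The sets $S_v=P_v\setminus E$ form
a hierarchy.

For nonempty $P_v$ let $g_v=\lceil|P_v|/L^4\rceil$. In each coordinate,
the thresholds of $v$ are every $g_v$th value in $P_v$, counted from
the largest, and the smallest value. A root-to-leaf path has at most
$(2L+1)L^4<L^6$ thresholds per coordinate. We run the threshold
structure on the hierarchy once for each coordinate, with
$d=\lceil L^{\varepsilon/3}\rceil$ and $r=\lceil18/\varepsilon\rceil$.
Each choice of one cut set per coordinate partitions $\mathbb{R}^3$
into boxes, and these partitions refine from parent to child. We
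concatenate the $s^3$ arrays given by Lemma~\ref{lem:order}.

\paragraph*{Analysis}

Let $Q$ contain $K\ge1$ points, not all exceptional. A node with
$|P_v|>KL^4$ was split with $\kappa\ge K$, so $Q$ meets at most one of
its children. Walking down from the root, we thus reach a node $v$ with
$(Q\cap S)\setminus E\subseteq S_v$ and $g_v\le K$. We round the three
coordinates of the apex to thresholds of $v$, as we rounded $y$ in
Section~\ref{sec:three}. This loses no point of $P_v$ and adds at most
$3g_v$. The rounded range is a product of three half-lines. Hence it is
a disjoint union of at most $a^3$ boxes, each belonging to one of the
$s^3$ partitions at $v$. The points of $S_v$ in such a box form a
segment. We have an $(s^3,a^3)$-layout, and Lemma~\ref{lem:structure}
completes the proof of Theorem~\ref{thm:three}.

\section{4-sided range reporting queries}
\label{sec:four}

In this section we prove Theorem~\ref{thm:four}. Of the earlier
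material we need only the searching and 2-sided reporting structures
quoted in Section~\ref{sec:structure}. A \emph{2-sided structure} for a
set supports quadrants of all four orientations, and has linear size.

Let $T$ be a binary tree of height $L$ with the points at its leaves in
$x$-order, and let $S_v$ be the points below $v$. For each node $v$ we
build a binary tree $Y_v$ with the points of $S_v$ at its leaves in
$y$-order. Each $Y_v$ is \emph{balanced}, meaning that each child of a
node has at least a quarter of the leaves of that node. We would like
to have the points below each node of each $Y_v$ in $x$-order. Stored
separately, these lists would have total size $\Theta(N\log^2N)$, so we
let the trees share them.

\paragraph*{Forks}

A \emph{fork} is a point set $F$ divided by a horizontal line into a
lower side $F^-$ and an upper side $F^+$. Each internal node of $Y_v$
is labeled with a fork $F$ such that its two children have the leaf
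sets $F^-\cap S_v$ and $F^+\cap S_v$. Giving a node a \emph{new} fork
means creating a fork whose sides are the leaf sets of its children.

At the root of $T$ we use a perfectly balanced tree and give all its
internal nodes new forks. For a child $w$ of $v$ we start with a copy
of $Y_v$. We remove all subtrees without points of $S_w$ and bypass all
nodes with one child. The remaining nodes keep their labels.

We then rebalance. Suppose a node with $m$ leaves has a child with
fewer than $m/4$ leaves. Then $m\ge5$, and the other child has a child
$z$ with more than $3m/8>1$ leaves. We perform a single rotation if $z$
is the outer grandchild, and a double rotation if it is the inner one.
The leaves of $z$ move one level up, the leaves of the small child move
one level down, and all other leaves keep their depth. So the sum of
the leaf depths drops by more than $m/8$. This is the path length
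reduction of Gonnet~\cite{g83}. We repeat until the tree is balanced,
and call the result $Y_w$. Each of the two or three internal nodes
rearranged by a rotation gets a new fork in $Y_w$. All other labels
remain valid.

\begin{lemma}
\label{lem:forks}
  The total size of all forks is at most $17NL$.
\end{lemma}

\begin{proof}
  Let $D_v$ be the sum of the leaf depths in $Y_v$. At the root of $T$
  this is at most $NL$, and equals the total size of the forks created
  there. Before rebalancing, the sums of the leaf depths at the two
  children of $v$ add up to at most $D_v$. By telescoping over $T$, the
  drops caused by all rotations add up to at most $NL$. After a
  rotation at a node with $m$ leaves, the rearranged nodes have at most
  $2m$ leaves in total, which is less than 16 times the drop. We charge
  each new fork to the last rotation that rearranged its node.
\end{proof}

\paragraph*{Structure}

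A fork $F$ is \emph{alive} at $v$ if it labels a node of $Y_v$. The
nodes where $F$ is alive form a connected subtree of $T$, rooted where
$F$ was created, and containing no leaf of $T$. An \emph{exit} of $F$
is a node outside this subtree whose parent is inside. Let $A_F$ be the
array of the points of $F$ in $x$-order. The nonempty sets $F\cap S_w$,
for the exits $w$, partition $A_F$ into segments that we call
\emph{chunks}.

Let $F$ be alive at $v$ and let $w$ be an exit below $v$. The points of
$F\cap S_v$ to the left of $S_w$ form a segment of $A_F$, and so do
those to the right of $S_w$. We call these segments \emph{stretches}. A
stretch $I$ is \emph{mixed} if each side of $F$ contains at least
$|I|/32$ of its points. In particular, an empty stretch is mixed.

For a power of two $\lambda\le|F|$ and a position $z$ of $A_F$ that is
a multiple of $\lambda$, the \emph{window} $(\lambda,z)$ consists of
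the positions at distance less than $2\lambda$ from $z$. Its left half
is the positions before $z$, and its right half is the rest. A nonempty
stretch $I$ \emph{uses} the window where $\lambda\le|I|<2\lambda$ and
$z$ is the first multiple of $\lambda$ in $I$. Then $I$ is a suffix of
the left half followed by a prefix of the right half.

We store $T$ and all $Y_v$, each with a search structure on its leaves
and an LCA structure. For each fork $F$ we store:
\begin{enumerate}
\itemsep0pt
\item the array $A_F$ with a search structure, and for each position a
  pointer to its chunk and the number of earlier points from $F^-$;
\item the endpoints of each chunk, and a 2-sided structure for it;
\item a table with an entry for each of the $O(|F|)$ windows;
\item a 2-sided structure for both halves of each window used by a
  stretch that is not mixed.
\end{enumerate}
By Lemma~\ref{lem:forks}, everything except item~4 takes $O(N\log N)$
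space.

\paragraph*{Queries}

We find the leftmost and rightmost points with $x$-value in
$[x_1,x_2]$. Here and below, a subproblem with at most one candidate
point is handled directly. The LCA of the two points in $T$ splits the
$x$-range into a suffix of its left child and a prefix of its right
child. We describe the prefix, and let $v$ be the right child.

In $Y_v$ we find the lowest and highest leaves with $y$-value in
$[y_1,y_2]$. Their LCA splits the $y$-range into some topmost leaves of
its lower child and some bottommost leaves of its upper child. We
describe the latter. The other three combinations are mirror images.
Let $u$ be the LCA of these bottommost leaves, and let $F$ be its
label. These leaves include the whole lower subtree of $u$. So the
remaining task is to report
\[
  \{p\in F\cap S_v : p_x\le x_2,\ p_y\le y_2\},
\]
where every $p\in F^-\cap S_v$ satisfies $p_y\le y_2$.

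Two searches in $A_F$ give the segment $\{p\in F\cap S_v:p_x\le x_2\}$.
If it is nonempty, its last point lies in the chunk of an exit below
$v$, so the segment is a stretch $I$ followed by a prefix of this
chunk. The prefix is handled by a 2-sided query on the chunk. The
stored counts tell us whether $I$ is mixed. If it is, we scan $I$. All
points of $I\cap F^-$ are reported, so $|I|\le32K$. If it is not, we
ask one 2-sided query in each half of the window used by $I$.

A query consists of $O(1)$ searches, 2-sided queries and scans of
$O(K)$ points, and each point is reported once. It takes
$O(\log_B N+K/B)$ IOs.

\paragraph*{Analysis}

It remains to bound item~4. Let $F$ be alive at $v$ and let $w$ be a
child of $v$. For the pair $(F,w)$ define
\[
  m(F,w)=|F\cap S_v|, \qquad n(F,w)=|F\cap S_w| .
\]
The pair is \emph{skewed} if one side of $F$ contains fewer than
$n(F,w)/16$ points of $S_w$.

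\begin{lemma}
\label{lem:skew}
  The sum of $\sqrt{m(F,w)\,n(F,w)}$ over all skewed pairs is at most
  $64NL$.
\end{lemma}

\begin{proof}
  Fix $v$ and a child $w$. The forks alive at $v$ correspond to the
  internal nodes of $Y_v$. If a node $u$ of $Y_v$ has $m$ leaves, of
  which $n$ are in $S_w$, let $\phi(u)=\sqrt{mn}$. The \emph{loss} of
  an internal node $u$ is $\phi(u)$ minus the values of $\phi$ at its
  two children. If $n=0$ the loss is zero. Otherwise, let one child
  have $\mu m$ leaves, of which $\nu n$ are in $S_w$. The loss is then
  $\phi(u)$ times a squared Hellinger distance:
  \[
    \phi(u)\Bigl(1-\sqrt{\mu\nu}-\sqrt{(1-\mu)(1-\nu)}\Bigr)
    =\frac{\phi(u)}2\Bigl((\sqrt\mu-\sqrt\nu)^2+(\sqrt{1-\mu}-\sqrt{1-\nu})^2\Bigr)\ge0 .
  \]
  If the pair is skewed, we can choose the child so that $\nu<1/16$,
  while $\mu\ge1/4$ by balance. The loss is then at least $\phi(u)/32$.
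  The losses add up to at most the value of $\phi$ at the root, which
  is at most $|S_v|$. So the skewed pairs for $w$ contribute at most
  $32|S_v|$. Each $v$ has two children, and the sizes $|S_v|$ of the
  internal nodes of $T$ add up to at most $NL$.
\end{proof}

Consider a window $(\lambda,z)$ stored in item~4, and pick a stretch
$I$ that uses it and is not mixed. By symmetry let $I$ be the points of
$F\cap S_v$ to the left of an exit $w$. Let $w_1,\ldots,w_t$ be, from
top to bottom, the left children hanging off the path from $v$ to $w$.
The fork $F$ is alive at all their parents, and $I$ is the disjoint
union of the sets $F\cap S_{w_i}$. Write $m_i=m(F,w_i)$ and
$n_i=n(F,w_i)$.

The pairs $(F,w_i)$ that are not skewed account for fewer than $|I|/2$
points, since otherwise $I$ would be mixed. Furthermore
$m_i\ge n_i+\cdots+n_t$. Applying this to the first $i$ with
$m_i<|I|/4$ shows that all such indices together account for fewer than
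$|I|/4$ points. Hence the skewed pairs with $m_i\ge|I|/4$ have
$\sum n_i>|I|/4\ge\lambda/4$. The window has at most $4\lambda$ points,
and we pay for it by charging $16n_i$ to each of these pairs.

A skewed pair $(F,w')$ with values $m$ and $n$ is charged only by
windows of $F$ that contain $F\cap S_{w'}$ and have
$n/2<\lambda\le4m$. There are at most $4+\log(m/n)\le4\sqrt{m/n}$ such
values of $\lambda$. For each of them, a fixed position lies in at most
four windows. The total charge to the pair is therefore at most
$256\sqrt{mn}$. By Lemma~\ref{lem:skew}, item~4 takes $O(N\log N)$
space. This proves Theorem~\ref{thm:four}.

\section{Lower bound for circular queries}
\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. It is enough to
consider disks. They lift to halfspaces, and the $K$ points in a disk
are the $K$ nearest neighbors of its center.

Let $\alpha\ge2$ be a power of two with $\alpha\ge f(2,1)$. For
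$B\ge\sqrt N$, every query with $K\le B$ reads at most $\alpha$ blocks.
We only use block sizes that are powers of two, so any two blocks are
nested or disjoint. We fix the constants
\[
  t=\alpha+1,\qquad \beta=8\alpha,\qquad C=8\alpha^2\beta .
\]

\paragraph*{Point set}

Let $n$ be the power of two with $N/4<n\le N/2$. There are $t$
\emph{rows}. For $0\le i<t$, row $i$ consists of the points
$((j+\frac12)C^i,\,C^{2i})$ for $0\le j<n/C^i$. These are fewer than
$N$ points. The remaining points are placed below the $x$-axis, where
no query will reach them.

A \emph{scale} is a power $w$ of $C^t$ with $\sqrt N\le w\le n/C^t$.
The number of scales is $h=\Omega(\log N)$. A \emph{$(w,i)$-interval}
is an interval $[jwC^i,(j+1)wC^i)\subseteq[0,n)$ with $j$ an integer.
Any two such intervals are nested or disjoint. A point is \emph{over}
an interval if its $x$-value is in the interval. Exactly $w$ points of
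row $i$ are over each $(w,i)$-interval.

\paragraph*{Queries}

For each scale $w$ and each $(w,0)$-interval $J$ with midpoint $c$,
consider the disk with center $(c,w^2)$ and radius $w^2$. A point of
row $i$ with $x$-value $x$ is in the disk exactly when
\[
  (x-c)^2\le2w^2C^{2i}-C^{4i}.
\]
Since $C^i\le w$, the right-hand side is between $(wC^i)^2$ and
$2(wC^i)^2$. The disk therefore contains at most $4w$ points of row
$i$, and these include the $w$ points over the $(w,i)$-interval
containing $J$.

Thus $K\le4tw\le\beta w$, and for $B=\beta w$ the query reads at most
$\alpha$ blocks. For each row, one of these blocks holds at least
$w/\alpha$ of the $w$ points just mentioned. There are more than
$\alpha$ rows, so the same block does this for two rows. Assign such a
pair of rows to $(w,J)$. Over all scales the intervals $J$ have total
length $hn$. Hence some pair $i<i'$ is assigned to intervals of total
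length at least $hn/t^2$. We fix this pair, and call the points of row
$i$ \emph{dense} and those of row $i'$ \emph{sparse}.

\paragraph*{Links}

A \emph{link} consists of a scale $w$, a $(w,i)$-interval $I$, the
$(w,i')$-interval $I'$ containing $I$, and a block $b$ of size
$\beta w$ that holds at least $w/\alpha$ distinct dense points over $I$
and at least $w/\alpha$ distinct sparse points over $I'$. We keep one
link for each pair $(w,I)$ that has one. Let $U$ be the sum of the
scales of these links. Every $J$ assigned to our pair of rows is
contained in the interval $I$ of a link of the same scale, so
\begin{equation}
\label{eq:links}
  U\,C^i\ge hn/t^2 .
\end{equation}

A slot is \emph{first} in a block if it lies in the block and no
earlier slot of the block holds the same point. For each link we choose
$w/\alpha$ slots of $b$ holding dense points over $I$, and $w/\alpha$
slots that are first in $b$ and hold sparse points over $I'$. These are
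the dense and the sparse slots of the link, and we match them
one-to-one.

For the analysis, every slot has a \emph{pile} of slots, which is
initially empty. We process the links in order of nondecreasing scale.
A link $(w,I,I',b)$ is processed in two steps.
\begin{enumerate}
\itemsep0pt
\item Empty the pile of every slot that is first in $b$ and holds a
  sparse point over the short interval~$I$.
\item Add each dense slot of the link to the pile of the sparse slot it
  is matched with.
\end{enumerate}
Only $w/C^{i'-i}\le w/C$ sparse points are over $I$, so piles are
emptied at most $U/C$ times in total. The next lemma shows that the
piles in use nevertheless stay small on average.

\begin{lemma}
\label{lem:piles}
  Right after a link of scale $w$ has been processed, the piles of its
  sparse slots have total size at most $\beta w$.
\end{lemma}

\begin{proof}
  Let $\ell$ be the link and $b$ its block. An entry in the pile of a
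  slot $p\in b$ was added by a link of scale at most $w$ whose block
  contains $p$. That block is contained in $b$. So all entries are
  slots of $b$, and it suffices to show that no slot occurs twice.

  Suppose a slot $q$ occurs twice. Let the two entries have been added
  to the piles of the sparse slots $p_1$ and $p_2$ of $\ell$ (possibly
  $p_1=p_2$) by the links $\ell_1=(w_1,I_1,I_1',b_1)$ and
  $\ell_2=(w_2,I_2,I_2',b_2)$. A link adds $q$ at most once, so we may
  assume that $\ell_1$ was processed before $\ell_2$. Possibly
  $\ell_2=\ell$.

  The point in $q$ is over both $I_1$ and $I_2$. Different links of the
  same scale have disjoint short intervals, so $w_2\ge C^tw_1$. Then
  $I_2$ is longer than $I_1'$ and meets it, which gives
  $I_1'\subseteq I_2$. Thus $p_1$ holds a sparse point over $I_2$.

  The blocks $b_1$ and $b_2$ share $q$, and $b_2$ and $b$ share $p_2$.
  Hence $p_1\in b_1\subseteq b_2\subseteq b$. Since $p_1$ is first in
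  $b$, it is also first in $b_2$. So step~1 for $\ell_2$ emptied the
  pile of $p_1$ and removed the entry added by $\ell_1$, a
  contradiction.
\end{proof}

\paragraph*{Analysis}

Call an addition in step~2 \emph{low} if it results in a pile of size
at most $2\alpha\beta$. By Lemma~\ref{lem:piles}, the $w/\alpha$ piles
of a link have average size at most $\alpha\beta$, so at least half of
its additions are low. In total there are at least $U/(2\alpha)$ low
additions. On the other hand, a pile receives at most $2\alpha\beta$
low additions before it is first emptied, and at most as many after
each emptying. If $Z$ slots hold points, then
\[
  \frac U{2\alpha}\le2\alpha\beta\Bigl(Z+\frac UC\Bigr).
\]
Since $C=8\alpha^2\beta$, this says that $Z\ge U/C$. Together
with~\eqref{eq:links} we get
\[
  Z\ge\frac{hn}{t^2C^{i+1}}=\Omega(N\log N),
\]
where the hidden constant is $\alpha^{-O(\alpha)}$. This proves
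Theorem~\ref{thm:lower}.

\appendix

\section{Notation}

\begin{tabular}{cl}
  Symbol & Usage \\
  \hline
  $S$, $N$, $L$ & Point set, its size, and $\lceil\log N\rceil$ \\
  $B$, $K$ & Block size and output size \\
  $S_v$ & Points below node $v$ \\
  \hline
  $d$, $r$ & Degree parameter and height of the threshold structure \\
  $\Theta_i$, $\Gamma_{i,c}$ & Thresholds of level at least $i$; cut set for level $i$ and color $c$ \\
  $s$, $a$ & Number of cut sets (copies) and of parts (segments) \\
  $E$, $\kappa$ & Exceptional points; parameter of a shallow cutting \\
  \hline
  $T$, $Y_v$ & Tree over the $x$-values; balanced tree over the $y$-values of $S_v$ \\
  $F$, $F^-$, $F^+$, $A_F$ & Fork, its two sides, and its array \\
  $(\lambda,z)$ & Window \\
  \hline
  $\alpha$, $t$ & Blocks read per query; number of rows \\
  $C$ & Ratio between the densities of adjacent rows \\
  $w$, $\beta w$ & Scale and its block size \\
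  $U$, $Z$ & Sum of the scales of all links; number of slots holding points \\
\end{tabular}

\end{document}
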